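\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\C}{\mathcal{C}}

\title{On the limiting uniformity of a random gluing of polygons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small Mathematics Subject Classifications: 05C80, 05E10, 20C30, 60C05}

\noindent{\small Keywords: random surfaces, random permutations, rim hooks, hook formula, total variation distance, genus}

\begin{abstract}
Pair at random the $N$ sides of a family of oriented polygons, each with at least three sides. The vertices of the resulting surface are the cycles of a random permutation $\gamma$. Chmutov and Pittel proved that the distribution of $\gamma$ is within total variation distance $O(N^{-1})$ of the uniform distribution on a coset of $A_N$. Their proof rests on the character bound of Larsen and Shalev and on an estimate for sums of negative powers of character degrees. We give a short proof that needs neither result. Beyond Schur's lemma and orthogonality, it uses only the Murnaghan--Nakayama rule and the hook formula. The main step is to encode a rim hook tableau by a word, and to observe that a suitable random word is not too unlikely to equal it. Short proofs of the local limit theorem for the number of vertices, and of the connectedness of the surface, follow.
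\end{abstract}

\section{Introduction and main results}

Take $n$ oriented polygons, each with at least three sides, and suppose that the total number $N$ of sides is even. Choose a perfect matching of the sides uniformly at random, and identify matched sides with opposite directions. The outcome is a closed oriented surface carrying a map with $n$ faces and $N/2$ edges. If the surface is connected, its topology is determined by the number $V_N$ of vertices.

Pippenger and Schleich \cite{PS} studied this model for triangles. Gamburd \cite{Ga} treated polygons of equal perimeter by Fourier analysis on the alternating group, using a character bound of Fomin and Lulov \cite{FL}. Chmutov and Pittel \cite{CP} allowed arbitrary perimeters. They showed that the permutation describing the vertices is uniform, subject to its parity, up to an error $O(N^{-1})$ in total variation, and they deduced a local limit theorem for $V_N$. Later Budzinski, Curien and Petri \cite{BCP} found a probabilistic proof of a weak form of this result, covering the number of vertices and the large degrees, with no rate. Teyssier and Th\'evenin \cite{TT} sharpened the underlying character bounds, and proved that the distance still tends to zero when $o(N)$ two-sided polygons are admitted.

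Let us recall the encoding. Label the sides by $[N]=\{1,\dots,N\}$ at random. Let $\alpha$ send a side to the next side of its polygon, and let $\beta$ send it to its partner. Then $\alpha$ and $\beta$ are independent and uniform on two conjugacy classes of $S_N$. The class $\C_J$ of $\alpha$ has the perimeters as its cycle lengths ($J$ is the set of perimeters), and the class $\C_2$ of $\beta$ consists of the involutions without fixed points. Applying $\gamma=\alpha\beta$ turns a side about its initial vertex, so the vertices are the cycles of $\gamma$. The components of the surface are the orbits of $\langle\alpha,\beta\rangle$. For instance, with two triangles, $\alpha=(123)(456)$, the matching $(14)(26)(35)$ gives $\gamma=(15)(24)(36)$ and a sphere, while $(14)(25)(36)$ gives $\gamma=(153426)$ and a torus.

In Section \ref{s:unif} we prove the uniformity theorem of \cite{CP}, with its rate $N^{-1}$. As in \cite{Ga,CP}, the problem is to bound a sum over the irreducible characters of $S_N$. Written out in full, the existing treatment of this sum has four parts:
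\begin{itemize}
\item[(a)] Larsen and Shalev's \cite{LS} inductive bound for a character value in terms of a ``virtual degree'';
\item[(b)] a comparison of the virtual degree with the true degree \cite{LS,TT};
\item[(c)] a bound for sums of negative powers of the degrees, as in Liebeck and Shalev \cite{LiS} and Gamburd \cite{Ga};
\item[(d)] a separate count of rim hook tableaux for diagrams with a very long first row \cite{CP}.
\end{itemize}
We use none of these results. We cut a Young diagram into lines, always taking the longer of the first row and the first column. An encoding of rim hooks by these lines replaces both (a) and (d). One inequality, describing the effect of a single cut, replaces both (b) and (c).

Several ideas are borrowed. The Fourier reduction goes back to Diaconis and Shahshahani \cite{DS}. The separate treatment of diagrams with a long row, and the exponent $\lfloor k/2\rfloor+\lfloor k/3\rfloor$ that appears there, are from \cite{CP}. Our $D(\la)$ is a variant of the virtual degree of \cite{LS}. Locating a rim hook by one of its ends is standard, see Larsen \cite{La} and Teyssier \cite{Te}, and so is counting words by their probabilities \cite{CT}. Estimating hook products by slicing the diagram is the method of \cite{TT}, and we claim no novelty for a bound of the type \eqref{dim}; a version with $e^{-k}$ in place of $e^{-2\sqrt k}$ is used by Ellis, Friedgut and Pilpel \cite{EFP}. What we believe to be new is the weighted encoding, and the short recursion that it leads to.

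In Section \ref{s:vert} we derive the local limit theorem of \cite{CP} for the number of vertices and the Euler characteristic. In Section \ref{s:comp} the same counting argument shows that the surface is connected with probability $1-O(N^{-1})$, which gives the local limit theorem for the genus. Throughout, the implied constants do not depend on the polygons. We make no attempt to optimize them.

\section{Limiting uniformity}\label{s:unif}

Write $P_\gamma$ for the distribution of $\gamma$, $U_H$ for the uniform distribution on a set $H$, and $\|P-Q\|=\frac12\sum_g|P(g)-Q(g)|$.

\begin{Theorem}\label{main}
Let $\alpha$ and $\beta$ be independent, each uniform on a conjugacy class of $S_N$. Suppose that all cycles of $\alpha$ have length at least $3$, and all cycles of $\beta$ have length at least $2$. Let $H=A_N$ if the two classes have the same parity, and $H=S_N\setminus A_N$ otherwise. Then $\gamma=\alpha\beta$ satisfies
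\[
\|P_\gamma-U_H\|=O(N^{-1}),
\]
with an absolute implied constant.
\end{Theorem}

\noindent For the classes $\C_J$ and $\C_2$ this is \cite[Theorem 2.2]{CP}.

We identify a partition $\la\vdash N$ with its Young diagram, and denote by $\chi^\la$ and $f^\la$ the corresponding irreducible character and its degree. We use two classical facts \cite[Sections 7.17 and 7.21]{St}.

\smallskip
\noindent\emph{Murnaghan--Nakayama rule.} If $\sigma$ has cycle lengths $r_1,\dots,r_p$, then $\chi^\la(\sigma)$ is a sum of terms $\pm1$, one for each way to empty $\la$ by successively removing rim hooks $R_1,\dots,R_p$ with $|R_j|=r_j$. We call such a sequence a \emph{tableau}.

\smallskip
\noindent\emph{Hook formula.} The degree $f^\la$ equals $N!$ divided by the product of the hook lengths of the cells of $\la$.

\begin{proof}[Proof of Theorem \ref{main}]
{\bf (1) Reduction to a character sum.} By Schur's lemma, the average of an irreducible representation over a conjugacy class is a scalar matrix. Hence, by independence,
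\[
a_\la:=\ex[\chi^\la(\gamma)]=\frac{\chi^\la(\alpha)\chi^\la(\beta)}{f^\la}.
\]
Since $P_\gamma$ is a class function, orthogonality of characters gives $N!\sum_gP_\gamma(g)^2=\sum_\la a_\la^2$. Now $P_\gamma$ is supported on $H$, $|H|=N!/2$, and $a_\la^2=1$ for $\la=(N)$ and $\la=(1^N)$. So, by the Cauchy--Schwarz inequality,
\begin{equation}\label{fourier}
4\|P_\gamma-U_H\|^2\le |H|\sum_{g\in H}P_\gamma(g)^2-1
=\frac12\sum_{\la\ne(N),(1^N)}a_\la^2 .
\end{equation}
We must show that the last sum is $O(N^{-2})$.

\medskip\noindent
{\bf (2) Cutting a diagram into lines.} Given $\la\vdash N$, cut off the longer of its first row and first column, taking the row in case of a tie. Let $\ell$ be the length of this line, and let $\mu$ be the diagram that remains. We call $k=|\mu|=N-\ell$ the \emph{level} of $\la$. The diagrams of level $0$ are $(N)$ and $(1^N)$. As $\la$ fits in an $\ell\times\ell$ square, $k\le\ell^2$.

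Repeat the operation on $\mu$, and so on. This splits $\la$ into lines $L_1,\dots,L_s$, of lengths $\ell=\ell_1\ge\dots\ge\ell_s$. Here are the three lines of $(4,3,1,1,1)$:
\[
\begin{matrix}
1&2&2&2\\[-2pt] 1&3&3\\[-2pt] 1\\[-2pt] 1\\[-2pt] 1
\end{matrix}
\]
Define
\[
D(\la)=\prod_{i=1}^s\Bigl(\frac N{\ell_i}\Bigr)^{\ell_i},
\qquad
B(x)=\frac{N^N}{x^x(N-x)^{N-x}}\quad(0\le x\le N),
\]
with $0^0=D(\emptyset)=f^\emptyset=1$. Then $D(\la)=B(k)D(\mu)$.

We need two elementary bounds, valid for integers $0\le k<N$ with $k\le\ell^2$, where $\ell=N-k$:
\begin{equation}\label{B}
B(k)\ge N^{\sqrt k/2},\qquad \binom Nk\ge e^{-\sqrt k}B(k).
\end{equation}
Both are trivial for $k=0$, so let $k\ge1$. The function $B$ is symmetric about $N/2$ and increasing on $[0,N/2]$, and $\sqrt k\le\min(k,\ell)$. Hence
\[
B(k)\ge B(\sqrt k)\ge (N/\sqrt k)^{\sqrt k}\ge N^{\sqrt k/2}.
\]
Next, $u_j=j!\,(e/j)^j$ increases with $j$, and $u_k\le e\sqrt k\le e^{\sqrt k}$ by Stirling's bound. Hence $\binom Nk/B(k)=u_N/(u_ku_\ell)\ge e^{-\sqrt k}$.

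\medskip\noindent
{\bf (3) Upper bounds for characters.} We claim that if all cycles of $\sigma\in S_N$ have length at least $m$, then
\begin{equation}\label{char}
|\chi^\la(\sigma)|\le D(\la)^{1/m},\qquad
|\chi^\la(\sigma)|\le(1+kN)^{\lfloor k/m\rfloor}.
\end{equation}
It suffices to bound the number of tableaux $(R_1,\dots,R_p)$. To each tableau associate the word $w=w_1\dots w_p$, where $w_j$ is the least $i$ such that $R_j$ meets $L_i$.

\emph{The word determines the tableau.} Suppose that $R_1,\dots,R_{j-1}$ are known, and that $w_j=i$. Then $R_j$ meets $L_i$ and lies in $L_i\cup\dots\cup L_s$, a diagram of which $L_i$ is the top row or the leftmost column. So we know the top row of $R_j$, or its leftmost column. Either one determines $R_j$. Indeed, $R_j$ consists of $r_j$ consecutive cells of the rim of the current diagram, and it runs from the last cell of its top row to the bottom cell of its leftmost column.

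Give each cell of $L_i$ the weight $x_i=\ell_i/N$. Then $x_1\ge\dots\ge x_s$, $\sum_ix_i=1$, and the product of the weights of all cells is $1/D(\la)$. The rim hook $R_j$ has at least $m$ cells, each of weight at most $x_{w_j}\le 1$. Therefore
\[
1/D(\la)\le (x_{w_1}\cdots x_{w_p})^m .
\]
In other words, a random word with $p$ independent letters, distributed according to $(x_i)$, equals $w$ with probability at least $D(\la)^{-1/m}$. There can be at most $D(\la)^{1/m}$ such words, which is the first bound.

If $w_j\ne1$, then $R_j$ lies among the $k$ cells outside $L_1$. This happens for at most $\lfloor k/m\rfloor$ indices $j$. So $w$ is specified by at most $\lfloor k/m\rfloor$ pairs $(j,w_j)$, out of $p(s-1)\le kN$ possible pairs. This is the second bound.

\medskip\noindent
{\bf (4) A lower bound for the degree.} We claim that
\begin{equation}\label{dim}
f^\la\ge e^{-2\sqrt k}\binom Nk f^\mu .
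\end{equation}
Transposition preserves degrees, so we may assume that $L_1$ is a row. Number its cells $1,\dots,\ell$ from right to left, and let $b_t$ be the number of cells below cell $t$. Then $b_1\le\dots\le b_\ell$ and $\sum_tb_t=k$. Cell $t$ has hook length $t+b_t$, and the other hook lengths of $\la$ are those of $\mu$. By the hook formula,
\[
f^\la=\binom Nk f^\mu\prod_{t=1}^\ell\Bigl(1+\frac{b_t}t\Bigr)^{-1}.
\]
Apply in turn the bound $\ln(1+x)\le\sqrt x$, Chebyshev's sum inequality for the oppositely ordered sequences $\sqrt{b_t}$ and $1/\sqrt t$, and Cauchy--Schwarz:
\[
\sum_t\ln\Bigl(1+\frac{b_t}t\Bigr)\le\sum_t\frac{\sqrt{b_t}}{\sqrt t}
\le\frac1\ell\sum_t\sqrt{b_t}\,\sum_t\frac1{\sqrt t}
\le\frac{\sqrt{k\ell}\cdot2\sqrt\ell}{\ell}=2\sqrt k .
\]
This proves \eqref{dim}.

\medskip\noindent
{\bf (5) Summation.} The number of diagrams $\la\vdash N$ of level $1\le k<144$ is bounded. For each of them, \eqref{dim} and the second bound in \eqref{char} give
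\[
a_\la=O\bigl(N^{\lfloor k/3\rfloor+\lfloor k/2\rfloor-k}\bigr)=O(N^{-1}),
\]
because the exponent is a negative integer. These diagrams contribute $O(N^{-2})$ to \eqref{fourier}.

For the other levels we use the first bound in \eqref{char}, with $m=3$ and $m=2$:
\[
a_\la^2\le W(\la):=\frac{D(\la)^{5/3}}{(f^\la)^2}.
\]
By \eqref{B} and \eqref{dim}, $f^\la\ge e^{-3\sqrt k}B(k)f^\mu$. Thus, for every $N\ge1$ and every $\la\vdash N$,
\[
W(\la)\le e^{6\sqrt k}B(k)^{-1/3}\,W(\mu)\le q^{\sqrt k}\,W(\mu),
\qquad q:=e^6N^{-1/6}.
\]
Put $Z_j=\sum_{\nu\vdash j}W(\nu)$, so that $Z_0=1$. For given $N$, each $\mu$ comes from at most two diagrams $\la$. Hence
\begin{equation}\label{rec}
\sum_{\la\vdash N\text{ of level }k}W(\la)\le 2q^{\sqrt k}Z_k .
\end{equation}
Also, for a fixed integer $K\ge1$ and any $0<y\le1/2$,
\begin{equation}\label{tail}
\sum_{k\ge K}y^{\sqrt k}\le y^{\sqrt K}\sum_{k\ge K}2^{\sqrt K-\sqrt k}=O\bigl(y^{\sqrt K}\bigr).
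\end{equation}
Sum \eqref{rec} over $0\le k<N$, and use \eqref{tail} with $K=1$. Since $q\to0$, we get
\[
Z_N\le 2+\tfrac12\max_{k<N}Z_k
\]
for all large $N$. So the sequence $(Z_k)$ is bounded. Now \eqref{rec}, and \eqref{tail} with $K=144$, show that the levels $k\ge144$ contribute $O(q^{12})=O(N^{-2})$ to \eqref{fourier}. This proves the theorem.
\end{proof}

\noindent{\bf Note.} The character bound quoted in \cite{CP} is a by-product of the argument. By \eqref{B} and \eqref{dim}, $f^\la\ge B(k)^{1-\varepsilon}f^\mu$ once $\ln N\ge6/\varepsilon$. By induction, $f^\la/D(\la)^{1-\varepsilon}$ is bounded away from zero for each fixed $\varepsilon\in(0,1)$. So \eqref{char} yields $|\chi^\la(\sigma)|=O_\delta\bigl((f^\la)^{1/m+\delta}\bigr)$ for every $\delta>0$, which is the Larsen--Shalev bound for permutations with no cycle shorter than $m$.

\section{Vertices and Euler characteristic}\label{s:vert}

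We return to the surface, so that $\alpha\in\C_J$ and $\beta\in\C_2$. A permutation of $[N]$ with $v$ cycles has sign $(-1)^{N-v}$. Thus it belongs to $H$ exactly when $v\equiv n+N/2\pmod 2$; call such $v$ \emph{admissible}. Let $C_N$ be the number of cycles of a uniform element of $S_N$. It is classical that $C_N$ is distributed as $Y_1+\dots+Y_N$, with independent $Y_j\in\{0,1\}$ and $\pr(Y_j=1)=1/j$. In particular,
\[
h:=\ex[C_N]=\ln N+O(1),\qquad \Delta:=\var(C_N)=\ln N+O(1).
\]

\begin{Theorem}\label{local}
The total variation distance between $V_N$ and $C_N$ conditioned to be admissible is $O(N^{-1})$. Uniformly over all admissible $v$,
\begin{equation}\label{llt}
\pr(V_N=v)=\frac{2}{\sqrt{2\pi\Delta}}\exp\Bigl(-\frac{(v-h)^2}{2\Delta}\Bigr)+O(\Delta^{-1}).
\end{equation}
\end{Theorem}

\noindent{\bf Note.} When $(v-h)/\sqrt\Delta$ stays in a fixed interval, the relative error in \eqref{llt} is $O(\Delta^{-1/2})$. This is the local limit theorem \cite[Theorem 3.2]{CP}. The estimate for $C_N$ used below is known, see Kolchin \cite{Ko} and Lebowitz, Pittel, Ruelle and Speer \cite{LPRS}. We include its standard proof.

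\begin{proof}
The first claim is Theorem \ref{main} applied to the number of cycles. It gives $\pr(V_N=v)=2\pr(C_N=v)+O(N^{-1})$ for admissible $v$.

Let $\Delta_j=\var(Y_j)\le1/4$ and $\phi_j(t)=\ex[e^{it(Y_j-1/j)}]$, and let $|t|\le\pi$. Since $|\phi_j(t)|^2=1-2\Delta_j(1-\cos t)$, both $|\phi_j(t)|$ and $e^{-\Delta_jt^2/2}$ are at most $e^{-2\Delta_jt^2/\pi^2}$. Since $\ex|Y_j-1/j|^3\le\Delta_j$, Taylor's formula gives $\phi_j(t)-e^{-\Delta_jt^2/2}=O(\Delta_j|t|^3)$. Replacing the factors one at a time,
\[
\prod_j\phi_j(t)-e^{-\Delta t^2/2}=O\bigl(\Delta|t|^3e^{-2\Delta t^2/\pi^2}\bigr).
\]
The integral of the right side over $[-\pi,\pi]$ is $O(\Delta^{-1})$, and so is the integral of $e^{-\Delta t^2/2}$ over $|t|>\pi$. By Fourier inversion,
\[
\pr(C_N=v)=\frac1{2\pi}\int_{-\infty}^\infty e^{-\Delta t^2/2-it(v-h)}\,dt+O(\Delta^{-1}),
\]
and \eqref{llt} follows.
\end{proof}

The Euler characteristic of the surface is $\chi_N=V_N-N/2+n$.

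\begin{Corollary}
Uniformly over all admissible $v$, the probability that $\chi_N=v-N/2+n$ is given by the right side of \eqref{llt}.
\end{Corollary}

\section{Number of components}\label{s:comp}

Let $X_N$ be the number of components of the surface. The next statement is \cite[Theorem 4.1]{CP}. It follows from a two-letter version of the count in Section \ref{s:unif}.

\begin{Theorem}\label{conn}
$\pr(X_N=1)=1-O(N^{-1})$.
\end{Theorem}

\begin{proof}
Let $I_k(\sigma)$ be the number of $k$-element subsets of $[N]$ invariant under $\sigma$. It depends only on the conjugacy class of $\sigma$. By symmetry, a given $k$-set is invariant under $\alpha$ with probability $I_k(\alpha)/\binom Nk$, and likewise for $\beta$. If $X_N>1$, some nonempty set of size at most $N/2$ is invariant under both. Hence
\begin{equation}\label{union}
\pr(X_N>1)\le\sum_{1\le k\le N/2}I_k(\alpha)I_k(\beta)\Big/\binom Nk .
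\end{equation}

Suppose that all cycles of $\sigma$ have length at least $m$. An invariant $k$-set is a union of at most $k/m$ cycles, and its complement is a union of at most $(N-k)/m$ cycles. Select each cycle independently with probability $k/N$. The union of the selected cycles equals a given invariant $k$-set with probability at least $(k/N)^{k/m}(1-k/N)^{(N-k)/m}=B(k)^{-1/m}$. So, in parallel with \eqref{char},
\[
I_k(\sigma)\le B(k)^{1/m},\qquad I_k(\sigma)\le(1+N)^{\lfloor k/m\rfloor}.
\]
By the second bound, each term of \eqref{union} with $k<144$ is $O(N^{\lfloor k/3\rfloor+\lfloor k/2\rfloor-k})=O(N^{-1})$. By the first bound and \eqref{B}, the $k$-th term is at most
\[
e^{\sqrt k}B(k)^{-1/6}\le\bigl(eN^{-1/12}\bigr)^{\sqrt k}.
\]
By \eqref{tail}, the terms with $k\ge144$ also sum to $O(N^{-1})$.
\end{proof}

A connected surface has genus $g_N=1-\chi_N/2$. Theorems \ref{local} and \ref{conn} therefore give the following.

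\begin{Corollary}
Uniformly over all admissible $v$,
\[
\pr\Bigl(X_N=1,\ g_N=1+\frac N4-\frac n2-\frac v2\Bigr)
=\frac{2}{\sqrt{2\pi\Delta}}\exp\Bigl(-\frac{(v-h)^2}{2\Delta}\Bigr)+O(\Delta^{-1}).
\]
\end{Corollary}

\noindent In particular, the genus is asymptotically Gaussian, with mean $(N/2-n-\ln N)/2$ and variance $(\ln N)/4$.

\end{document}
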